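# A short proof of the extrapolation of compactness for bilinear operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bilinear operator that is bounded on a full scale of Muckenhoupt-weighted Lebesgue spaces, and compact on one member of the scale, is compact on every member. We prove all four cases of the Hytönen–Lappas form of this theorem at once. Beyond elementary properties of $L^p$, we use only the classical reverse Hölder inequality and the three-lines theorem. A short supplement treats multilinear operators with quasi-Banach targets, without the Fréchet–Kolmogorov criterion.

## 1. Introduction

### The theorem

A *weight* is a measurable function $w$ on $\mathbb R^d$ with $0<w<\infty$ almost everywhere. Let $L^p_w$ be the space of complex functions with norm $\|fw\|_{L^p}$. Write $\langle f\rangle_B=|B|^{-1}\int_B f$. For a cube $Q$, which we suppress from the notation, put
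$$
N_a(w)=\langle w^{1/a}\rangle_Q^{\,a}\quad(a>0),\qquad N_0(w)=\operatorname*{ess\,sup}_Q w .
$$

A *point* is a list $\xi=(p_j,w_j)_{j=0}^2$ of exponents and weights. A bilinear operator $T$ is *bounded at* $\xi$ if
$$
T:L^{p_1}_{w_1}\times L^{p_2}_{w_2}\to L^{p_0}_{w_0}
$$
is bounded. It is *compact at* $\xi$ if it maps the product of the unit balls to a relatively compact set. As usual, $T$ is a single operator: $T(f_1,f_2)$ does not depend on the spaces in which $f_1,f_2$ are considered.

Fix $\alpha\ge0$ and $s_1,s_2\in[1,\infty)$, and consider the points satisfying
$$
s_j<p_j<\infty\ \ (j=1,2),\qquad \frac1{p_0}=\frac1{p_1}+\frac1{p_2}-\alpha\in(0,1),\qquad w_0=w_1w_2. \tag{1}
$$
The *joint* Muckenhoupt condition is
$$
\sup_Q\ N_{1/p_0}(w_0)\prod_{j=1}^2N_{1/s_j-1/p_j}(w_j^{-1})<\infty. \tag{J}
$$
The *separate* condition is
$$
\frac1{p_j}>\frac\alpha2\quad\text{and}\quad \sup_Q\ N_{1/p_j-\alpha/2}(w_j)\,N_{1/s_j-1/p_j}(w_j^{-1})<\infty\qquad(j=1,2). \tag{S}
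$$

**Theorem 1.** *Let $\Theta$ be either the set of points satisfying (1) and (J), or the set of points satisfying (1) and (S). If a bilinear operator is bounded at every point of $\Theta$ and compact at one point of $\Theta$, then it is compact at every point of $\Theta$.*

This contains the main theorem of Hytönen and Lappas [HL, Theorems 1.2 and 2.9]. They write $L^p(v)$ for $L^p(v\,dx)$, so that $L^p_w=L^p(w^p)$. Substitution in the definitions gives their four cases:

| Case in [HL] | Class of $(v_1,v_2)$ | Substitution | Condition |
|---|---|---|---|
| (1a) | $A_{\vec p/\vec s}$ | $\alpha=0,\ v_j=w_j^{p_j}$ | (J) |
| (1b) | $A_{p_1/s_1}\times A_{p_2/s_2}$ | $\alpha=0,\ v_j=w_j^{p_j}$ | (S) |
| (2c) | $A_{\vec p,p_0}$ | $s_1=s_2=1,\ v_j=w_j$ | (J) |
| (2d) | $A_{p_1,\tilde p_1}\times A_{p_2,\tilde p_2}$ | $s_1=s_2=1,\ v_j=w_j$ | (S) |

In the last row $1/\tilde p_j=1/p_j-\alpha/2$, and $\tilde p_j<\infty$ is part of the definition of the class.

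### Known proofs

Extrapolation of compactness was introduced for linear operators in [HL1], and extended to Banach function spaces by Lorist and Nieraeth [LN]. The multilinear theorem is due to Cao, Olivo and Yabuta [COY], who announced it first, and to Hytönen and Lappas [HL]. Both proofs have two steps. A factorization of weights places the desired point between the compact point and a third point of $\Theta$. Then compactness is interpolated.

- In [HL], the first step uses two characterizations of multilinear weight classes, four computations with specially chosen Hölder exponents, and two lemmas from [HL1]. The second step uses the identification of weighted complex interpolation spaces and the bilinear compactness theorem of Cobos, Fernández-Cabrera and Martínez [CFM].
- In [COY], which also covers multilinear operators and quasi-Banach targets, the second step rests on a weighted Fréchet–Kolmogorov theorem and on interpolation theorems for weighted and mixed-norm spaces.

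There are further extensions to endpoint exponents [CLSY, C], variable exponents [KL], mixed norms [CDLSY] and Banach function spaces [C]. The recent general treatments [KL] and [C] also rely on compactness criteria.

### What is new

The contribution of this note is the proof. We keep the two-step plan of [HL1] and give a short direct argument for each step.

1. **Factorization.** For weights with product $1$, a negative power of one weight is a product of positive powers of the others. After reverse Hölder, the factorization is therefore a single application of Hölder's inequality, the same in all four cases (Lemma 2).
2. **Compactness.** Rounding the weights to powers of $2$ does not change the spaces. After rounding, averaging over subsets of the common level sets is a contraction on all the spaces at once. Krasnosel'skii's unweighted linear argument [K] then applies, so no compact interpolation theorem or compactness criterion is needed (Lemma 3). Rounding also makes the analytic function in Thorin's argument a finite sum of exponentials.

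The choice of averaging sets matters. For linear operators, Marín [M] uses dyadic averages, assuming that the maximal operator is bounded on the target. In Theorem 1 these averages need not even be defined. For example, take $\alpha=0$, $s_j=1$, $p_1=p_2=4$ and $w_1=w_2=|x|^{d/2}$. Both (J) and (S) hold, but the target $L^2(|x|^{2d}dx)$ contains $|x|^{-d}\mathbf 1_{\{|x|<1\}}$, which is not locally integrable.

The proof of Theorem 1 occupies Sections 2–4 and quotes two textbook facts.

**Reverse Hölder inequality** [CF]. If $1<r<\infty$ and $\omega\in A_r$, that is, $\sup_Q\langle\omega\rangle_Q\langle\omega^{-1/(r-1)}\rangle_Q^{r-1}<\infty$, then there are $\kappa\in(0,1)$ and $C$ such that $\langle\omega^{1/\kappa}\rangle_Q^\kappa\le C\langle\omega\rangle_Q$ for all cubes $Q$.

**Three-lines theorem.** Let $F$ be entire and bounded on $0\le\operatorname{Re}z\le1$. If $|F|\le M_k$ on $\operatorname{Re}z=k$ for $k=0,1$, then $|F(\theta)|\le M_0^{1-\theta}M_1^\theta$ for $0<\theta<1$.

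## 2. The weights

Hölder's inequality on a cube reads
$$
N_c\Big(\prod_i f_i^{\,t_i}\Big)\le\prod_iN_{a_i}(f_i)^{t_i}\qquad\text{if } t_i>0\text{ and } c\ge\sum_it_ia_i. \tag{2}
$$
For $n\ge1$ and $a\in[0,\infty)^{n+1}$, let $\mathcal A(a)$ be the set of tuples of weights $W=(W_0,\dots,W_n)$ such that
$$
\prod_jW_j=1,\qquad [W]_a:=\sup_Q\prod_jN_{a_j}(W_j)<\infty .
$$
This symmetric way of writing Muckenhoupt conditions follows [LMO, N].

**Lemma 2.** *Let $W\in\mathcal A(a)$ with all $a_j>0$, and let $V\in\mathcal A(b)$. Then, for all sufficiently small $t>0$,*
$$
\big(W_j^{1+t}V_j^{-t}\big)_{j=0}^n\in\mathcal A\big((1+t)a-tb\big).
$$

*Proof.* We start with a standard observation (see [LOPTT] and, in this form, [C, §2]). Put $a_j^*=\sum_{i\ne j}a_i$. Since $W_j^{-1}=\prod_{i\ne j}W_i$, inequality (2) gives
$$
N_{a_j}(W_j)\,N_{a_j^*}(W_j^{-1})\le[W]_a.
$$
This says that $W_j^{1/a_j}\in A_{1+a_j^*/a_j}$. By reverse Hölder, there are $\kappa\in(0,1)$ and $C$ such that $N_{\kappa a_j}(W_j)\le CN_{a_j}(W_j)$ for all $j$ and $Q$.

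For small $t>0$ and every $j$,
$$
c_j:=(1+t)a_j-tb_j\ \ge\ (1+t)\kappa a_j+t\sum_{i\ne j}b_i,
$$
because the inequality is strict at $t=0$. Since $V_j^{-t}=\prod_{i\ne j}V_i^t$, inequality (2) gives
$$
N_{c_j}\big(W_j^{1+t}V_j^{-t}\big)\le\big(CN_{a_j}(W_j)\big)^{1+t}\prod_{i\ne j}N_{b_i}(V_i)^t .
$$
The product of the right-hand sides over $j$ is at most $(C^{n+1}[W]_a)^{1+t}[V]_b^{nt}$. The new weights have product $1$, so the lemma follows. ∎

## 3. Compactness

Give a point the coordinates $(1/p_j,\log w_j)_j$, and form affine combinations of points in these coordinates. Thus $\xi(t)=(1-t)\xi(0)+t\xi(1)$ means
$$
\frac1{p_j(t)}=\frac{1-t}{p_j(0)}+\frac t{p_j(1)},\qquad w_j(t)=w_j(0)^{1-t}\,w_j(1)^t. \tag{3}
$$
Write $E_j(t)=L^{p_j(t)}_{w_j(t)}$, and let $\|T\|_t$ be the operator norm at $\xi(t)$.

**Lemma 3.** *Let $\xi(0),\xi(1)$ be points with exponents in $(1,\infty)$ and arbitrary weights, and let $0<\theta<1$. If $T$ is compact at $\xi(0)$ and bounded at $\xi(\theta)$ and $\xi(1)$, then $T$ is compact at $\xi(\theta)$.*

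*Proof.* **Rounding.** Round the values of each $w_j(0)$ and $w_j(1)$ down to integer powers of $2$, and redefine $w_j(t)$ by (3). The norm of each $E_j(t)$ changes by a factor of at most $2$, which affects neither hypotheses nor conclusion.

Intersecting the level sets of these weights with unit cubes, we partition $\mathbb R^d$ into countably many *cells* of finite measure, on each of which all the $w_j(t)$ are constant. Let $\mathcal S$ be the linear span of the indicators of measurable subsets of cells. It is a dense subspace of each $E_j(t)$, and of the dual space $E_0(t)^*=L^{p_0(t)'}_{1/w_0(t)}$.

**Averaging.** Let $\varepsilon>0$. By compactness at $\xi(0)$, the image of the product of the unit balls has a finite $\varepsilon$-net in $E_0(0)$ consisting of elements of $\mathcal S$. Choose disjoint sets $B_1,\dots,B_K$ of positive measure, each inside a cell, such that the net lies in the span of their indicators. Put
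$$
Ph=\sum_{k=1}^K\langle h\rangle_{B_k}\mathbf 1_{B_k},\qquad U=(I-P)T .
$$
The weights are constant on each $B_k$, so Jensen's inequality shows that $P$ is a contraction on every $E_0(t)$. Moreover, $I-P$ vanishes on the net. Hence $\|U\|_0\le2\varepsilon$ and $\|U\|_1\le2\|T\|_1$. We check below that
$$
\|U\|_\theta\le\|U\|_0^{1-\theta}\|U\|_1^\theta. \tag{4}
$$
It follows that $\|T-PT\|_\theta\le2\varepsilon^{1-\theta}\|T\|_1^\theta$. Thus, at $\xi(\theta)$, the operator $T$ is a norm limit of bounded operators with values in finite-dimensional spaces. It is therefore compact.

**Proof of (4).** This is the Riesz–Thorin inequality with weights (cf. [SW]); we include Thorin's argument. Let $L^{p(t)}_{w(t)}$ be any of the three families $E_1(t)$, $E_2(t)$, $E_0(t)^*$. Each has the form (3), which we extend to complex $t$. For $f\in\mathcal S$ of norm one at $t=\theta$, set
$$
f^z=\frac f{|f|}\cdot\frac{|f\,w(\theta)|^{p(\theta)/p(z)}}{w(z)}\quad\text{where }f\ne0,\qquad f^z=0\quad\text{elsewhere}.
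$$
Then $f^\theta=f$, and $f^z$ has norm one at $t=\operatorname{Re}z$. Also, $f^z$ is a finite sum of terms $e^{\lambda z}\varphi$ with $\lambda\in\mathbb R$ and $\varphi\in\mathcal S$.

Take $f_1,f_2,g\in\mathcal S$ of norm one in $E_1(\theta),E_2(\theta),E_0(\theta)^*$ respectively. The function
$$
F(z)=\int U(f_1^z,f_2^z)\,g^z
$$
is a finite linear combination of exponentials $e^{\lambda z}$ with real $\lambda$, so it is entire and bounded on the strip. On $\operatorname{Re}z=k\in\{0,1\}$ we have $|F|\le\|U\|_k$. The three-lines theorem gives $|\int U(f_1,f_2)g|\le\|U\|_0^{1-\theta}\|U\|_1^\theta$. Since $U$ is bounded at $\xi(\theta)$ and $\mathcal S$ is dense, (4) follows. ∎

## 4. Proof of Theorem 1

Let $T$ be compact at $\xi\in\Theta$, and let $\zeta\in\Theta$. We claim that $\eta=(1+t)\zeta-t\xi$ lies in $\Theta$ for small $t>0$.

The equalities in (1) are affine in our coordinates, so they hold at $\eta$. The inequalities on the exponents in (1) and (S) are strict, so they persist for small $t$. The weight conditions in (J) and (S) say, respectively,
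$$
(w_0,w_1^{-1},w_2^{-1})\in\mathcal A\Big(\frac1{p_0},\ \frac1{s_1}-\frac1{p_1},\ \frac1{s_2}-\frac1{p_2}\Big)
$$
and
$$
(w_j,w_j^{-1})\in\mathcal A\Big(\frac1{p_j}-\frac\alpha2,\ \frac1{s_j}-\frac1{p_j}\Big)\qquad(j=1,2).
$$
The indices are positive on $\Theta$ and are affine functions of the point. Lemma 2, with $W$ taken from $\zeta$ and $V$ from $\xi$, therefore proves the claim.

So $T$ is compact at $\xi$ and bounded at $\zeta$ and $\eta$. Since $\zeta=(1-\theta)\xi+\theta\eta$ with $\theta=1/(1+t)$, Lemma 3 shows that $T$ is compact at $\zeta$. ∎

## 5. Supplement: multilinear operators and quasi-Banach targets

This section is not needed for Theorem 1. Hytönen and Lappas ask whether the more general results of [COY] can be reached without the Fréchet–Kolmogorov criterion [HL, §6]. For the compactness argument, it suffices to replace the average over $B_k$ by the value at a random point of $B_k$.

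Points are now lists $(p_j,w_j)_{j=0}^m$, and $T$ is $m$-linear.

**Lemma 4.** *Lemma 3 holds for $m$-linear operators if $p_0(0),p_0(1)\in(0,\infty)$ and, for $j\ge1$, $p_j(0)\in[1,\infty]$ and $p_j(1)\in[1,\infty)$.*

*Proof.* Round the weights and choose $\mathcal S$, the $\varepsilon$-net and the sets $B_k$ as before. The space $\mathcal S$ lies in every $E_j(t)$, and is dense in $E_0(0)$ and in every $E_j(\theta)$.

Give $\Omega=B_1\times\dots\times B_K$ normalized Lebesgue measure. For $y\in\Omega$ put
$$
P_yh=\sum_kh(y_k)\mathbf 1_{B_k},\qquad Dh(x,y)=h(x)-P_yh(x).
$$
Let $G(t)=L^{p_0(t)}_{w_0(t)}(\mathbb R^d\times\Omega)$, where the weight depends only on $x$. Since the weight is constant on each $B_k$,
$$
\int_\Omega\|P_yh\|_{E_0(t)}^{p_0(t)}\,dy=\sum_k\int_{B_k}|h\,w_0(t)|^{p_0(t)}\le\|h\|_{E_0(t)}^{p_0(t)} .
$$
Thus $D:E_0(t)\to G(t)$ has norm at most a constant $C$ depending only on $p_0(0)$ and $p_0(1)$. It vanishes on the net. So $U=DT$, with targets $G(t)$, satisfies $\|U\|_0\le C\varepsilon$ and $\|U\|_1\le C\|T\|_1$.

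Suppose (4) holds for this $U$, and put $\delta=C\varepsilon^{1-\theta}\|T\|_1^\theta$. Every $h$ in the image of the product of the unit balls at $\xi(\theta)$ then has $\|Dh\|_{G(\theta)}\le\delta$. Hence $\|h-P_yh\|_{E_0(\theta)}\le\delta$ for some $y$. The image is therefore a bounded set lying within $\delta$ of a finite-dimensional space. As $\delta$ is arbitrarily small, the image is totally bounded, and so relatively compact.

To prove (4) we use subharmonicity, a device that goes back to Calderón and Zygmund. Fix $0<r<\min(p_0(0),p_0(1))$, and put
$$
\frac1{q(t)}=\frac1r-\frac1{p_0(t)},\qquad H(t)=L^{q(t)}_{1/w_0(t)}(\mathbb R^d\times\Omega).
$$
By duality in $L^{p_0(\theta)/r}$, we have $\|u\|_{G(\theta)}=\sup_g\|ug\|_{L^r}$. Here $g$ runs over the simple functions of norm one in $H(\theta)$ that are supported in finitely many sets of the form $\text{cell}\times\Omega$. For such a $g$, and for $f_j\in\mathcal S$ of norm one in $E_j(\theta)$, define $g^z$ and $f_j^z$ as before and set
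$$
\Phi(z)=\int_{\mathbb R^d\times\Omega}\big|U(f_1^z,\dots,f_m^z)\,g^z\big|^r .
$$
By Hölder's inequality, $\Phi\le\|U\|_k^r$ on $\operatorname{Re}z=k\in\{0,1\}$.

The integrand has the form $|\sum_le^{\lambda_lz}u_l|^r$, with a finite sum, real $\lambda_l$ and $u_l\in L^r$. It keeps this form when multiplied by $e^{\mu\operatorname{Re}z}$ for $\mu\in\mathbb R$. Since $|F|^r$ is subharmonic for holomorphic $F$, the function $e^{\mu\operatorname{Re}z}\Phi(z)$ is continuous, subharmonic and bounded on the strip. The maximum principle for such functions gives
$$
e^{\mu\theta}\Phi(\theta)\le\max\big(\|U\|_0^r,\ e^\mu\|U\|_1^r\big).
$$
Optimizing in $\mu$, taking the supremum over $g$, and using density proves (4). ∎

Now fix real numbers $\alpha,\rho_j,\sigma_j$. Consider the points with $p_1,\dots,p_m\in[1,\infty]$, $1/p_0=\sum_{j=1}^m1/p_j-\alpha>0$ and $w_0=w_1\cdots w_m$. Let $\Theta$ be either the set of those satisfying
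$$
(w_0,w_1^{-1},\dots,w_m^{-1})\in\mathcal A\Big(\sum_{j=1}^m\Big(\frac1{p_j}-\rho_j\Big),\ \sigma_1-\frac1{p_1},\ \dots,\ \sigma_m-\frac1{p_m}\Big),
$$
or the set of those satisfying
$$
(w_j,w_j^{-1})\in\mathcal A\Big(\frac1{p_j}-\rho_j,\ \sigma_j-\frac1{p_j}\Big)\qquad(j=1,\dots,m).
$$
In either case the indices are required to be nonnegative. Let $O\subset(1,\infty)^m$ be any open set on which $1/p_0$ and all the indices are positive. Let $\Theta_O$ consist of the points of $\Theta$ with $(p_1,\dots,p_m)\in O$.

**Theorem 5.** *If an $m$-linear operator is bounded at every point of $\Theta_O$ and compact at one point of $\Theta$, then it is compact at every point of $\Theta_O$.*

*Proof.* Let $\xi\in\Theta$ be the compact point and let $\zeta\in\Theta_O$. Lemma 2 allows the indices $b_j$ to vanish, and $O$ is open. So, as in Section 4, $(1+t)\zeta-t\xi\in\Theta_O$ for small $t>0$. Apply Lemma 4 with $\theta=1/(1+t)$. ∎

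These classes include those of [COY, Theorems 1.1 and 1.2]. Those theorems assume boundedness for just one tuple of exponents. Passing from one tuple to all tuples is extrapolation of *boundedness* (see, for example, [LMO, N]), which we do not reprove. Theorem 5 also allows infinite input exponents at the compact point, as asked in [HL, Remark 2.12]; for earlier results of this kind see [CLSY, C].
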